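\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\GC}{\mathcal{C}_1}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title[The diameter along the random graph process]
{The diameter of the giant component\\ along the random graph process}
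\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GC$ be the largest component of $\cG(n,p)$ for $p=\frac{1+\epsilon}n$, and put $N=\epsilon^3n$. Ding, Kim, Lubetzky and Peres proved that $\diam(\GC)$ is asymptotic to $(3/\epsilon)\log N$ when $\epsilon\to0$ and $N\to\infty$, and Riordan and Wormald located it to within $O_{\mathrm P}(1/\epsilon)$. Both results concern one value of $p$ at a time. The bounds known to hold at all supercritical times of the random graph process differ by a constant factor.

We show that with high probability the formula of Riordan and Wormald holds for all $\epsilon\le1$ beyond the critical window simultaneously, with error $O(\epsilon^{-1}\log\log N)$, and that this is best possible. In the natural units, the largest error seen by the time $\epsilon^3n$ reaches $N$ is $2\log\log N+\log\log\log N+O_{\mathrm P}(1)$. For a single $p$, we show that the upper tail of the normalized diameter has order exactly $x\e^{-x}$ for $1\le x\le\frac15\log N$, and that all of its moments are bounded.
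\end{abstract}

\maketitle

\section{Introduction}

The random graphs $\cG(n,p)$ are naturally viewed as the stages of one growing graph. Give each edge $e$ of the complete graph an independent label $U_e$, uniform on $[0,1]$, and let $G_\epsilon$ consist of the edges with $U_e\le(1+\epsilon)/n$. Erd\H{o}s and R\'enyi~\cite{ER} found that a giant component appears as $\epsilon$ passes through $0$. By the work of Bollob\'as~\cite{Bol} and {\L}uczak~\cite{Luc90}, the largest component $\GC(\epsilon)$ of $G_\epsilon$ dominates all others as soon as $\epsilon^3n$ is large.

Ding, Kim, Lubetzky and Peres~\cite{DKLP} proved that if $\epsilon\to0$ and $\epsilon^3n\to\infty$, then with high probability (w.h.p.)
\begin{equation}\label{eq-DKLP}
\diam(\GC(\epsilon))=(3+o(1))\,\epsilon^{-1}\log(\epsilon^3n)\,.
\end{equation}
To describe finer estimates, let $\lambda=1+\epsilon$, let $\mu<1$ solve $\mu\e^{-\mu}=\lambda\e^{-\lambda}$, and set
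\begin{gather*}
N=\epsilon^3n\,,\qquad \kappa=\log(1/\mu)\,,\qquad
D=D(\epsilon)=\frac{\log N}{\log\lambda}+\frac{2\log N}{\kappa}\,,\\
\Delta(\epsilon)=\kappa\,\big(\diam(\GC(\epsilon))-D(\epsilon)\big)\,.
\end{gather*}
Note that $\kappa\sim\epsilon$ as $\epsilon\to0$. Riordan and Wormald~\cite{RW} showed that at any one supercritical time the diameter is $D+O_{\mathrm P}(1/\epsilon)$. The diameter is not monotone in the edge set, so such statements do not control its trajectory. Our main result bounds the entire trajectory and determines how far it strays from $D$.

\begin{maintheorem}\label{mainthm-1}
There is an absolute constant $C$ such that, for any $\omega=\omega(n)\to\infty$, w.h.p.\ \emph{every} $\epsilon$ with $(\omega/n)^{1/3}\le\epsilon\le1$ satisfies
\begin{equation}\label{eq-envelope}
-2\log\log\log N-C\ \le\ \Delta(\epsilon)\ \le\ 2\log\log N+3\log\log\log N\,.
\end{equation}
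Moreover, for any $N_0=N_0(n)$ with $\omega^2\le N_0\le n$,
\begin{equation}\label{eq-sup}
\sup_{\omega\le\epsilon^3n\le N_0}\Delta(\epsilon)=2\log\log N_0+\log\log\log N_0+O_{\mathrm P}(1)\,.
\end{equation}
\end{maintheorem}

In particular, \eqref{eq-DKLP} holds at all times of the emerging supercritical phase at once. The error term $O_{\mathrm P}(1/\epsilon)$ does not: by \eqref{eq-sup}, a law of the iterated logarithm takes its place. The proof rests on estimates for a single graph, which we record separately.

\begin{maintheorem}\label{mainthm-2}
There are absolute constants $c,C>0$ such that, whenever $0<\epsilon\le1$ and $N\ge C$,
\begin{align}
c\,x\e^{-x}\le\P(\Delta(\epsilon)\ge x)&\le C\,x\e^{-x} &&\text{for }1\le x\le\tfrac15\log N\,,\label{eq-up}\\
\P(\Delta(\epsilon)\le-x)&\le C\exp(-c\,\e^{x/2})+CN^{-c} &&\text{for }x\ge0\,.\label{eq-low}
\end{align}
Furthermore, $\E|\Delta(\epsilon)|^k$ is bounded by a constant depending only on $k$.
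\end{maintheorem}

(Here $O_{\mathrm P}(1)$ stands for a tight sequence of random variables.) We prove all upper bounds for $\diam(G_\epsilon)$, the largest diameter of any component, and all lower bounds for $\diam(\GC(\epsilon))$. Both theorems therefore hold for either quantity.

The diameter below the critical window was determined by {\L}uczak~\cite{Luc98}. Inside the window, its order was found by Nachmias and Peres~\cite{NP} and its scaling limit by Addario-Berry, Broutin and Goldschmidt~\cite{ABG}. Above the window, the most precise results we know of are those of~\cite{RW}. They include the convergence in law of $\epsilon(\diam(G_\epsilon)-D)$ to a random variable $\Xi$ when $\epsilon\to0$ and $N\to\infty$ \cite[Theorem~5.1]{RW}. The evolving graph was studied by {\L}uczak and Seierstad~\cite{LS}. Their bounds apply simultaneously across the supercritical phase, but leave a constant factor between the upper and lower estimates (see the accounts in~\cite{DKLP,RW}). Theorem~\ref{mainthm-1} closes this gap up to a bounded additive term in the largest value of $|\Delta|$.

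\begin{remark*}
By Theorem~\ref{mainthm-2}, all moments converge in the limit theorem of~\cite{RW}. Thus, for $\epsilon\to0$ and $N\to\infty$,
\[
\E\diam(G_\epsilon)=D+\frac{\E\Xi+o(1)}{\epsilon}\,,\qquad
\var\diam(G_\epsilon)=\frac{\var\Xi+o(1)}{\epsilon^2}\,.
\]
Bhamidi and van der Hofstad~\cite{BH} proved the analogue for the complete graph with exponential weights, where a translate of $\Xi$ arises.
\end{remark*}

\begin{remark*}
We do not prove that the lower bound in \eqref{eq-envelope} is attained. Nor do we treat the 2-core and the kernel, whose diameters are also estimated in~\cite{DKLP}.
\end{remark*}

The underlying picture comes from \cite{DKLP,RW}: the diameter is realized by two tall trees hanging from vertices at typical distance. Our upper bound also follows these papers in growing two neighborhoods to a threshold size and then letting them meet. However, we need error probabilities that can be summed over time, which the contiguous model used in~\cite{DKLP} does not supply, so we work in $\cG(n,p)$ directly. The passage to the process has three ingredients.
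\begin{enumerate}[\indent1.]
\item When time runs backwards, a geodesic remains a geodesic until it loses an edge. Hence a window of length $\epsilon/\log N$ costs only a constant factor more than a single time.
\item Some of the tall trees stay attached to the giant throughout such a window, and they keep the diameter from dropping.
\item Tall trees created in different windows are nearly independent.
\end{enumerate}
There are about $\log^2N_0$ windows, and the solution of $x\e^{-x}\log^2N_0=1$ is the value in \eqref{eq-sup}.

Section~\ref{sec:prelim} lists the results we quote and some branching process estimates. Section~\ref{sec:upper} bounds the upper tail at a fixed time. Section~\ref{sec:trees} obtains lower bounds on the diameter from the hanging trees. The main theorems are proved in Section~\ref{sec:process}.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $0<\epsilon\le1$, $p=\lambda/n$, and $N$ exceeds a large absolute constant. The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, are absolute, while $o(1)$ refers to $N\to\infty$. We write $\Gamma_t(v)$ and $B_t(v)$ for the sphere and the ball of radius $t$ about $v$, and $(n)_k$ for the falling factorial. A vertex of a rooted tree counts as one of its own descendants. Set
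\[
h=\lceil1/\epsilon\rceil\,,\qquad \epsilon^\flat=\epsilon\,(1-1/\log N)\,,\qquad\rho=1-\mu/\lambda\,.
\]
Let $\cT$ be a PGW($\lambda$)-tree, that is, a Galton--Watson tree with Poisson($\lambda$) offspring. It is infinite with probability $\rho$, and conditioned on being finite it is a PGW($\mu$)-tree. We have $\mu>\frac25$,
\[
\log\lambda\asymp\kappa\asymp1-\mu\asymp\rho\asymp\epsilon\,,\qquad
\frac{d\kappa}{d\epsilon}=\frac{\epsilon}{\lambda(1-\mu)}\asymp1\,.
\]
Consequently, multiplying $\epsilon$ by $1-\delta$, with $0\le\delta\le\frac12$, multiplies each of $\log\lambda,\kappa,\rho$ by $1+O(\delta)$. It also follows that $(\log N)/\kappa$ is decreasing in $\epsilon$ for fixed $n$.

Apart from the inequalities of Harris and of van den Berg and Kesten (BK)~\cite{BK}, the proofs use two published results.

\begin{theorem}[{\cite[Theorem 4]{BR}, graph case}]\label{thm-BR}
Let $\epsilon=O(1)$ and $N\to\infty$. If $z\to\infty$ and $z=O(\sqrt N)$, then
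$\P\big(\big||\GC(\epsilon)|-\rho n\big|\ge z\sqrt{n/\epsilon}\big)\le\e^{-cz^2}$.
If $\epsilon^2k\to\infty$ and $k=O(\epsilon n)$, then the second largest component of $G_\epsilon$ has more than $k$ vertices with probability at most $C(\epsilon n/k)\e^{-c\epsilon^2k}$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 1.4]{NP}}]\label{thm-NP}
For all large $A$, some component of $\cG(n,1/n)$ has diameter above $An^{1/3}$ with probability at most $\exp(-cA^{3/2})$.
\end{theorem}

Call a graph \emph{$(\epsilon,\gamma)$-typical} if the size of its largest component differs from $\rho n$ by at most $\gamma N^{-1/4}\rho n$, and every other component has at most $\gamma N^{-1/4}\rho n$ vertices. Deleting $K\le\epsilon^{-2}N^{1/2}$ fixed vertices from $\cG(n,p)$ changes the parameters $n$ and $\epsilon$ by a factor $1+O(N^{-1/2})$. Hence Theorem~\ref{thm-BR} gives
\begin{equation}\label{eq-typical}
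\P\big(\cG(n-K,p)\text{ is $(\epsilon,1)$-typical}\big)\ge1-1/N\qquad(0\le K\le\epsilon^{-2}N^{1/2})\,.
\end{equation}
This is uniform in all parameters, by the subsequence argument of \cite[Remark~3]{BR}.

Let $g(a)=\lambda(1-\e^{-a})$ for $a\in[0,\infty]$. Write $g^t$ for its $t$-th iterate and $a_*=\lambda-\mu>\epsilon$ for its positive fixed point. The next two lemmas are of a standard kind (compare~\cite{RW}).

\begin{lemma}\label{lem-iter}
\begin{enumerate}[\upshape(i)]
\item For $t\ge1/\epsilon$ we have $g^t(\infty)-a_*\asymp\epsilon\mu^t$, and the height of $\cT$ satisfies
\[
\P(t\le\hgt\cT<\infty)\asymp\epsilon\mu^t\,,\qquad\P(\hgt\cT=t)\asymp\epsilon^2\mu^t\,.
\]
\item Let $a=\epsilon\lambda^{-s}$ for a real $s\ge0$. Then $g^t(a)\ge\frac12\min\{a\lambda^t,\epsilon\}$ for all $t\ge0$, and $0\le a_*-g^t(a)\le C\epsilon\mu^{t-s}$ for $t\ge s$.
\end{enumerate}
\end{lemma}
\begin{proof}
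(i) The numbers $\delta_t=g^t(\infty)-a_*$ satisfy $\delta_{t+1}=\mu(1-\e^{-\delta_t})$. Since $(1-\e^{-\delta})^{-1}-\delta^{-1}\in[\frac12,1]$, we get $1/\delta_t\asymp\sum_{j=1}^t\mu^{-j}$, which is the first claim. The others follow from $\P(\hgt\cT\ge t)=g^{t+1}(\infty)/\lambda=\rho+\delta_{t+1}/\lambda$ and from $0\le\delta_t-\delta_{t+1}-(1-\mu)\delta_t\le\delta_t^2$.

(ii) As $1-\e^{-a}\ge a/(1+a)$, we have $1/g(a)\le(1+1/a)/\lambda$, and so $1/g^t(a)\le\lambda^{-t}/a+1/\epsilon$. Now put $\delta_t=a_*-g^t(a)>0$. Then $\delta_{t+1}=\delta_tf(\delta_t)$, where $f(\delta)=\mu(\e^\delta-1)/\delta$ has $f(a_*)=1$ and $f'\ge\mu/2$. For $t\ge s$ we know that $\delta_t\le a_*-\epsilon/2$, whence $f(\delta_t)\le1-\mu\epsilon/4$. Therefore $\sum_{t\ge s}\delta_t\le C$, and the bound $f(\delta)\le\mu\e^\delta$ finishes the proof.
\end{proof}

An integer $L$ is \emph{admissible} if $\frac34\log N\le\kappa L\le\frac43\log N$, and \emph{tall} if in addition $\kappa L\ge\log N$. A rooted tree of height $L$ is \emph{slender} if it has at most $\epsilon^{-2}\log^2N$ vertices and all its vertices of depth at least $3L/4$ have the same ancestor at depth $\lfloor L/2\rfloor$. We call this ancestor the \emph{waist}.

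\begin{lemma}\label{lem-slender}
For admissible $L$, the probability $\pi_L$ that $\cT$ is slender of height $L$ satisfies $\pi_L\asymp\epsilon^2\mu^L$.
\end{lemma}
\begin{proof}
We decompose along a longest path, in the manner of Geiger and Kersting~\cite{GK}. The subtrees of the children of the root form a Poisson process. Conditioning on $\hgt\cT=L$ removes those of height at least $L$, and conditions the number of those of height $L-1$ to be positive. A Poisson variable conditioned to be positive is stochastically at most $1$ plus the unconditioned variable. By induction, the conditioned tree can be obtained by taking a path of length $L$ from the root, planting an independent PGW($\mu$)-tree at each of its vertices, and pruning these trees.

Before pruning, the expected size is $(L+1)/(1-\mu)=O(\epsilon^{-2}\log N)$. Some planted tree has height at least $L/4$ with probability $O(L\epsilon\mu^{L/4})=o(1)$. So the conditioned tree is slender with probability $1-o(1)$, and Lemma~\ref{lem-iter}(i) applies.
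\end{proof}

\section{Neighborhood growth and the upper tail}\label{sec:upper}

This section is devoted to the following estimate.

\begin{theorem}\label{thm-upper}
For $1\le x\le N^{1/6}$ we have $\P(\diam(G_\epsilon)\ge D+x/\kappa)\le Cx\e^{-x}$.
\end{theorem}

\subsection{The exploration process}
Set
\[
M=\sqrt{\epsilon n}=\frac{N^{1/2}}\epsilon\,,\qquad m=\frac{N^{3/4}}{\epsilon^2}\,,\qquad
\bar t=\frac{N^{1/5}}\epsilon\,,\qquad s=\frac{\log N}{2\log\lambda}\,.
\]
Here $M$ is the size at which two spheres start to meet, and $s$ is the time it usually takes to reach that size. Note that $(\bar t+1)M\le m$.

\begin{lemma}\label{lem-explore}
Let $H\sim\cG(n',p)$ with $n-4m\le n'\le n$, let $A$ be a fixed set of vertices, and let $0\le t\le\bar t$.
\begin{enumerate}[\upshape(i)]
\item If $Z_j$ is the number of vertices at distance $j$ from $A$, then
\[\P(0<Z_j<M\text{ for all }0\le j\le t)\le C\mu^{t-s}\,.\]
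\item If $A'$ is a fixed set disjoint from $A$ and $|A|,|A'|\ge M$, then
\[\P(\dist(A,A')>t)\le C\mu^{3t}\,.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\epsilon_-=\epsilon(1-16N^{-1/4})$, and define $\lambda_-,\mu_-,g_-$ accordingly. Consider a step of a breadth-first search in which the current sphere has size $z\le m$ and $S\ge n-6m$ vertices are unreached. The next sphere has size $Z\sim\Bin(S,q)$ with $q=1-(1-p)^z$. We have $Sq\le\lambda z$ and
\[(S-1)q\ge\lambda z(1-7m/n)(1-m/n)\ge\lambda_-z\,.\]
Therefore, for $a\ge0$,
\begin{equation}\label{eq-step}
\E\,\e^{-aZ}\le\e^{-g_-(a)z}\,,\qquad\E\,Z\e^{-aZ}\le\lambda z\,\e^{-a}\,\e^{-g_-(a)z}\,.
\end{equation}
Since $g_-'(a)=\lambda_-\e^{-a}$, integrating the second bound shows that
\begin{equation}\label{eq-step2}
\E\big[\e^{-aZ}-\e^{-bZ}\big]\le\frac{\lambda}{\lambda_-}\big(\e^{-g_-(a)z}-\e^{-g_-(b)z}\big)\qquad(a\le b\le\infty)\,,
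\end{equation}
where $\infty\cdot0=0$.

(i) We may assume that $t\ge s+h$. Put $a_j=g_-^j(1/M)$ and $b_j=g_-^j(\infty)$. On the event in question, at most $m$ vertices are reached, and $\e^{-a_0Z_t}-\e^{-b_0Z_t}\ge1/\e$. Applying \eqref{eq-step2} $t$ times bounds its probability by
\[
\e\,(\lambda/\lambda_-)^t\big(\e^{-a_tZ_0}-\e^{-b_tZ_0}\big)\le C(b_t-a_t)Z_0\e^{-a_tZ_0}\le C\,\frac{b_t-a_t}{a_t}\,.
\]
Now $1/M=\epsilon_-\lambda_-^{-s_-}$ for some $s_-=s+o(1/\epsilon)$, and $\mu_-^t\asymp\mu^t$ for $t\le\bar t$. Lemma~\ref{lem-iter} thus gives $a_t\ge\epsilon_-/2$ and $b_t-a_t\le C\epsilon\mu^{t-s}$.

(ii) We may assume that $t\ge h$ and $|A|=|A'|=\lceil M\rceil$. Let $Z_j$ now be the sizes of the spheres about $A$ in $H-A'$, and set $V_j=Z_0+\dots+Z_{j-1}$ and $\beta=M/n$. Exposing the edges at $A'$ last shows that $\P(\dist(A,A')>t)\le\E\,\e^{-\beta V_t}$. Define $\alpha_0=0$ and $\alpha_{j+1}=\beta+g_-(\alpha_j)$. By \eqref{eq-step}, the sequence
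\[\one_{\{V_{j+1}\le m\}}\exp(-\beta V_j-\alpha_{t-j}Z_j)\qquad(0\le j<t)\]
is a supermartingale. Hence $\E\,\e^{-\beta V_t}\le\e^{-\alpha_tM}+\e^{-\beta m}$, and $\beta m=N^{1/4}$.

The sequence $\alpha_j$ increases, with increments at least $\beta$ as long as $\alpha_j\le1/M$. Since $h\beta\ge1/M$, we get $\alpha_h\ge1/M$, and so $\alpha_t\ge g_-^{t-h}(1/M)$. Lemma~\ref{lem-iter}(ii) now yields $\alpha_tM\ge c\min\{\e^{\epsilon t/2},N^{1/2}\}$. This suffices, because $\mu^{3t}\ge\e^{-C\epsilon t}$ and $\epsilon t\le N^{1/5}$.
\end{proof}

\begin{lemma}\label{lem-local}
In $G_\epsilon$, a given vertex starts a simple path of length $h$ with probability at most $C\epsilon$. Moreover, $\P(|B_h(v)|>m\text{ for some }v)\le\exp(-N^{1/2})$.
\end{lemma}
\begin{proof}
For the first claim we may assume that $\epsilon\le\frac12$. Let $q_j$ be the probability that $v$ starts a simple path of length $j$. The events that $w$ starts such a path of length $j-1$ in $G_\epsilon-v$ are increasing, so Harris' inequality gives
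\[1-q_j\ge(1-pq_{j-1})^n\ge\exp(-(1+2\epsilon)q_{j-1})\,.\]
Thus $q_h$ is at most the probability that a PGW($1+2\epsilon$)-tree has height at least $h$. This is $O(\epsilon)$ by Lemma~\ref{lem-iter}(i).

Next, $|B_j(v)|$ is dominated by the total size of generations $0,\dots,j$ of a branching process with $\Bin(n,p)$ offspring. Let $\psi_j$ be the logarithmic moment generating function of this size, evaluated at $a=\epsilon^2\e^{-8}/5$. Then $\psi_0=a$, and $\psi_{j+1}\le a+\lambda(\e^{\psi_j}-1)\le a+\lambda^2\psi_j$ as long as $\psi_j\le\epsilon$. It follows that $\psi_{2h}\le(2h+1)\lambda^{4h}a\le\epsilon$, and so
\[\P(|B_{2h}(v)|>m)\le\frac{\e^\epsilon-1}{\e^{am}-1}\le C\epsilon\exp(-cN^{3/4})\,.\]
If $|B_h(v)|>m$, then every $u\in B_h(v)$ has $|B_{2h}(u)|>m$. Markov's inequality completes the proof, as $\epsilon n/m=N^{1/4}$.
\end{proof}

\subsection{Counting distant pairs}
Distant pairs of vertices come in large clusters, so a direct union bound loses powers of $\epsilon$. In the spirit of~\cite{NP}, we count instead a restricted class of pairs, of which every long geodesic contains many.

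\begin{proof}[\textbf{Proof of Theorem~\ref{thm-upper}}]
Call $v$ \emph{inner} if $|B_h(v)|\le m$ and $v$ starts two edge-disjoint simple paths of length $h$. This is decided by the edges touching $B_{h-1}(v)$. By Lemma~\ref{lem-local} and the BK inequality it has probability $O(\epsilon^2)$. Let $\tau(v)$ be the first $t\ge h$ at which $\Gamma_t(v)$ is empty or has size at least $M$. Applying Lemma~\ref{lem-explore}(i) to $A=\Gamma_h(v)$, with $B_{h-1}(v)$ deleted, gives
\begin{equation}\label{eq-onepoint}
\P(v\text{ is inner},\ \tau(v)\ge t)\le C\epsilon^2\mu^{t-s}\qquad(t\le\bar t)
\end{equation}
in $\cG(n',p)$ for any $n-2m\le n'\le n$. Define
\[
d=\lceil D+x/\kappa\rceil\,,\qquad d'=d-4h\,,\qquad t_*=\lfloor s+(\log N+x)/\kappa\rfloor\,.
\]
Then $t_*+h<d'\le\bar t$ and $2t_*-d'\le Cx/\epsilon$. Call a pair $(u,v)$ \emph{bad} if both vertices are inner, $\tau(u),\tau(v)\le t_*$, and $d'\le\dist(u,v)<\infty$. We claim that
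\begin{equation}\label{eq-twopoint}
\P((u,v)\text{ is bad})\le C\epsilon^4N^{-2}x\e^{-x}\,.
\end{equation}

For a bad pair, put $i=\tau(u)$ and $j=\min\{\tau(v),d'-i-1\}\ge h$. The balls $B_i(u)$ and $B_j(v)$ are disjoint. So in the graph $H=G_\epsilon-B_{i-1}(u)$, the vertex $v$ is still inner and has the same spheres up to radius $j$. If $i+j<d'-1$, then $j=\tau(v)$. In that case $\Gamma_i(u)$ and $\Gamma_j(v)$, being nonempty, have size at least $M$, and their distance in $H-B_{j-1}(v)$ is at least $d'-i-j$. Each deleted ball has at most $m+t_*M\le2m$ vertices.

Fix the values $a=\lfloor i/h\rfloor$ and $b=\lfloor j/h\rfloor$, and let $\ell=d'-(a+b)h\ge1$. Explore from $u$ until time $\tau(u)$, and then do the same from $v$ in $H$. The estimate \eqref{eq-onepoint} applies to both stages. If $\ell>2h$, the two final spheres must in addition be disjoint, of size at least $M$, and at distance more than $\ell-2h$ in the unexplored graph. Lemma~\ref{lem-explore}(ii) applies to this third stage. So for every $\ell$, the probability of being bad with these values of $a,b$ is at most
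\[
C\epsilon^2\mu^{ah-s}\cdot\epsilon^2\mu^{bh-s}\cdot\mu^{3\ell}
=C\epsilon^4\mu^{d'-2s}\mu^{2\ell}\le C\epsilon^4N^{-2}\e^{-x}\mu^{2\ell}\,.
\]
Since $ah,bh\le t_*$, each $\ell$ arises from at most $1+(2t_*-d'+\ell)/h\le C(x+\epsilon\ell)$ choices of $(a,b)$. The possible values of $\ell$ are spaced $h$ apart, and summing over them proves \eqref{eq-twopoint}.

Suppose now that $v_0,\dots,v_d$ is a geodesic and that all balls of radius $h$ have size at most $m$. The vertices $v_h,\dots,v_{2h-1}$ and $v_{d-2h+1},\dots,v_{d-h}$ are inner, and these two groups are at distance at least $d'$. So either at least $h/2$ inner vertices have $\tau>t_*$, or there are at least $h^2/4$ bad pairs. By Markov's inequality, \eqref{eq-onepoint}, \eqref{eq-twopoint} and Lemma~\ref{lem-local},
\[
\P(\diam(G_\epsilon)\ge d)\le\frac{Cn}{h}\cdot\frac{\epsilon^2\e^{-x}}{N}+\frac{Cn^2}{h^2}\cdot\frac{\epsilon^4x\e^{-x}}{N^2}+\e^{-\sqrt N}\le Cx\e^{-x}\,.\qedhere
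\]
\end{proof}

\section{Trees hanging from the giant component}\label{sec:trees}

In this section $G=G_\epsilon$, and the superscript $\flat$ marks objects defined at time $\epsilon^\flat$. Our first goal is a lower bound on the diameter that holds throughout a window.

\begin{theorem}\label{thm-lower}
For all $x\ge0$,
\[
\P\Big(\min_{\epsilon^\flat\le\epsilon'\le\epsilon}\diam(\GC(\epsilon'))\le D-x/\kappa\Big)\le C\exp(-c\,\e^{x/2})+CN^{-c}\,.
\]
\end{theorem}

\subsection{Branches}
\begin{definition}
For admissible $L$, an \emph{$L$-branch} of $G$ is an induced subgraph $T$ which is a slender rooted tree of height $L$, such that exactly one edge leaves $T$, and it does so from the root. The other end of this edge is the \emph{anchor}. The \emph{stem} is the path from the anchor to the waist. The \emph{spine} is the path from the anchor to the smallest-numbered vertex of depth $L$. A branch is \emph{old} if its spine is contained in $G^\flat$, and \emph{new} if its stem is not contained in $G^\flat$. Several branches are \emph{separated} if they are disjoint and contain none of their anchors.
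\end{definition}

Given $G$, an $L$-branch is old with probability $(\lambda^\flat/\lambda)^{L+1}$, and new with probability $\phi_L=1-(\lambda^\flat/\lambda)^{\lfloor L/2\rfloor+1}$. Both are bounded away from $0$. We will use two deterministic facts.

\begin{enumerate}[(F1)]
\item Let $H$ be obtained from a graph by deleting disjoint sets, each left by at most one edge, of total size at most $\epsilon^{-2}N^{1/2}$. This does not alter distances between vertices of $H$. Hence, if one of the two graphs is $(\epsilon,\gamma)$-typical with $\gamma\le2$, then the other is $(\epsilon,\gamma+1)$-typical, and their largest components agree on the vertices of $H$.
\item If $G$ is $(\epsilon,2)$-typical, then two distinct branches anchored in $\GC(\epsilon)$ are either separated, or one consists of the descendants of a non-root vertex of the other. Indeed, each is one side of a bridge, and they are too small to cover $\GC(\epsilon)$. In the nested case the heights differ. If both heights are tall, then their ratio is at least $\frac34$, so the root of the smaller branch lies on the stem of the larger.
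\end{enumerate}

Prescribe disjoint rooted trees $T_1,\dots,T_j$ on vertices of $G$, of total size $K$, and anchors outside them. Consider the event that each $T_i$ is induced in $G$ and is left only by the edge from its root to its anchor. It depends only on the edges touching the trees. Its probability does not depend on the anchors, and equals
\[P(T_1,\dots,T_j)=p^K(1-p)^{K(n-K)+\binom K2-K}\,.\]

\begin{lemma}\label{lem-count}
Let $j\le\log N$, and let $\mathcal A_1,\dots,\mathcal A_j$ be isomorphism-invariant families of rooted trees with at most $\epsilon^{-2}\log^2N$ vertices. Summing over disjoint $T_i\in\mathcal A_i$,
\[\sum P(T_1,\dots,T_j)=\big(1+O(N^{-1/2})\big)\prod_{i=1}^j\lambda\,\P(\cT\in\mathcal A_i)\,.\]
\end{lemma}
\begin{proof}
Suppose that $\mathcal A_i$ has $r_i$ members on a given set of $k_i$ vertices. Then $\lambda\P(\cT\in\mathcal A_i,|\cT|=k_i)=r_i\lambda^{k_i}\e^{-\lambda k_i}/k_i!$, while the number of tuples with sizes $k_1,\dots,k_j$ is $(n)_K\prod_ir_i/k_i!$. The ratio of the contributions of these sizes to the sum and to the product is thus
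\[
\frac{(n)_K}{n^K}\,\e^{\lambda K}(1-p)^{Kn-K^2/2-3K/2}=\exp\Big[\frac{\epsilon K^2}{2n}+O\Big(\frac Kn+\frac{K^3}{n^2}\Big)\Big]\,.
\]
This is $1+O(N^{-1/2})$, since $K\le\epsilon^{-2}\log^3N$.
\end{proof}

The next lemma will show that anchors tend to be far apart.

\begin{lemma}\label{lem-close}
For $1\le y\le\frac12\log N$, let $r_y=\lfloor(\log N-y)/\log\lambda\rfloor$, and let $Y$ count the ordered pairs of vertices within distance $r_y$ in $G$. Then
\[\E Y\le2\e^{-y}(\epsilon n)^2\,,\qquad\var Y\le C(\epsilon n)^4N^{-1}\log^2N\,.\]
\end{lemma}
\begin{proof}
Write $r=r_y$. A tree with $\ell$ edges has at most $n\lambda^\ell$ embeddings in $G$ on average. Hence $\E Y\le\sum_{\ell\le r}n\lambda^\ell\le2n\lambda^r/\epsilon$, which is the first bound.

Give the $i$-th edge of the complete graph length $1+2^{-i}$. Shortest paths in $G$ are then unique, and they are geodesics for the graph distance. If two of them share an edge, they meet in a single segment and their union is a tree. By the BK inequality, pairs of edge-disjoint shortest paths contribute at most $(\E Y)^2$ to $\E Y^2$. Two paths of lengths $\ell,\ell'\le r$ can share a segment of length $k\ge1$ in at most $2r^2$ ways. Thus
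\[
\var Y\le2r^2\sum_{\ell,\ell'\le r}\ \sum_{k\ge1}n\lambda^{\ell+\ell'-k}\le Cr^2nN^2\epsilon^{-3}\le C(\epsilon n)^4N^{-1}\log^2N\,.\qedhere
\]
\end{proof}

\subsection{Old branches and the lower tail}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm-lower}}]
By Lemma~\ref{lem-close} and Chebyshev's inequality, there is an absolute constant $y$ for which
\begin{equation}\label{eq-Y}
\P\big(Y>(\e^{-4}\rho^\flat n)^2\big)\le N^{-1/2}\,.
\end{equation}
Let $L=\lceil(\log N-x/2+C_1)/\kappa\rceil$, with $C_1$ chosen so that $r_y+2L\ge D-x/\kappa$. By monotonicity in $x$, we may assume that $\e^{x/2}\le c_1\log N$ for a small $c_1>0$. Then $L$ is admissible, and by Lemma~\ref{lem-slender},
\[
\theta=\lambda\pi_L(\lambda^\flat/\lambda)^{L+1}\rho^\flat n\quad\text{satisfies}\quad\theta\asymp\e^{x/2}\quad\text{and}\quad\theta\le\tfrac1{10}\log N\,.
\]
We may also assume that $\theta\ge4$.

Let $\Omega$ be the event that $G$ is $(\epsilon,2)$-typical and $G^\flat$ is $(\epsilon^\flat,2)$-typical, so that $\P(\Omega^c)=O(1/N)$. On $\Omega$ we have $\GC(\epsilon^\flat)\subset\GC(\epsilon')$ for every $\epsilon'\in[\epsilon^\flat,\epsilon]$. Indeed, a component of $G_{\epsilon'}$ that misses $\GC(\epsilon^\flat)$ lies in $\GC(\epsilon)\setminus\GC(\epsilon^\flat)$ or in a small component of $G$, and so has size $o(\rho n)$.

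Let $X$ count the old $L$-branches anchored in $\GC(\epsilon^\flat)$. On $\Omega$ they are separated, by (F2). Prescribe $j$ separated branches, and delete them from $G,G^\flat$ to get $H,H^\flat$. These graphs are independent of the edges touching the branches. By (F1), $\Omega$ holds if they are typical with $\gamma=1$, and $\Omega$ forces them to be typical with $\gamma=3$. In both cases the permitted anchors are the vertices of the largest component of $H^\flat$. So \eqref{eq-typical} and Lemma~\ref{lem-count} give
\begin{equation}\label{eq-fact}
\E[(X)_j\,;\Omega]=\big(1+O((j+1)N^{-1/4})\big)\theta^j\qquad(0\le j\le\log N)\,.
\end{equation}
Let $J$ be the largest even integer with $J\le\log N$. The Bonferroni inequality $2^{-X}\le\sum_{j\le J}(-\frac12)^j(X)_j/j!$ yields
\[
\E[2^{-X};\Omega]\le\e^{-\theta/2}+\frac{(\theta/2)^{J+1}}{(J+1)!}+O\big(N^{-1/4}\theta\,\e^{\theta/2}\big)\le2\e^{-\theta/2}\,.
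\]
Therefore $\P(X\le\theta/2,\ \Omega)\le2\e^{-\theta/7}$.

Now take $j=2\lfloor\theta/4\rfloor$. Let $X'$ count the ordered $j$-tuples of distinct branches counted by $X$ whose anchors $w_1,\dots,w_j$ satisfy $\dist_G(w_{2i-1},w_{2i})\le r_y$ for all $i\le j/2$. These distances may be computed in $H$, which has no more close pairs than $G$ does. By \eqref{eq-Y}, the same count gives
\[
\E[X';\Omega]\le2\theta^j\big(\e^{-4j}+2^jN^{-1/2}\big)\le C\theta^j\e^{-2\theta}\le Cj!\,\e^{-\theta}\,.
\]
If $X\ge j$ and all the anchors are within distance $r_y$ of each other, then $X'\ge j!$. So with probability at least $1-C\e^{-\theta/7}$, the event $\Omega$ holds and two of the anchors are more than $r_y$ apart in $G$. The far ends of the corresponding spines lie in $\GC(\epsilon^\flat)$. Their distance exceeds $r_y+2L$ in $G$, and hence also in each $G_{\epsilon'}$ with $\epsilon'\le\epsilon$.
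\end{proof}

\subsection{Pairs of new branches}\label{sec:pairs}
We next describe the configurations that make the diameter unusually large. Let $1\le x\le\frac14\log N$. For $0\le a\le x$, the height $L(a)=\lceil(\log N+a)/\kappa\rceil$ is tall, and
\[\theta(a)=\lambda\,\pi_{L(a)}\,\phi_{L(a)}\,\rho n\asymp\e^{-a}\,.\]
For an integer $a\in[0,x/2]$, let $R_a$ count the ordered pairs of separated new branches anchored in $\GC(\epsilon)$, with heights $L(a)$ and $L(x-a)$. Set $R_a=0$ if $G$ is not $(\epsilon,2)$-typical. Define
\[R=\sum_aR_a\,,\qquad\zeta=\sum_a\theta(a)\theta(x-a)\asymp x\e^{-x}\,.\]
For $y$ as in Lemma~\ref{lem-close}, let $R'$ be the contribution to $R$ of the pairs whose anchors are within distance $r_y$. Any other pair gives a distance above $r_y+L(a)+L(x-a)$, so
\begin{equation}\label{eq-witness}
R>R'\quad\text{implies}\quad\Delta(\epsilon)\ge x-Cy\,.
\end{equation}

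\begin{lemma}\label{lem-pairs}
We have $\E R=(1+o(1))\zeta$, $\ \E R'\le C\e^{-y}\zeta$ and $\E R^2\le C\zeta$.
\end{lemma}
\begin{proof}
The argument for \eqref{eq-fact}, with $j=2$ and with $G$ alone, gives $\E R_a=(1+o(1))\theta(a)\theta(x-a)$. For $R'$, the number $(1+o(1))(\rho n)^2$ of pairs of anchors is replaced by a quantity of mean at most $\E Y\le C\e^{-y}(\rho n)^2$.

For the last bound let $a\le a'$, and take a pair counted by $R_a$ and a pair counted by $R_{a'}$. By (F2), the maximal ones among these four branches are separated. A tall branch contains at most one branch of each tall height, so the maximal branches determine all four, up to $O(1)$ choices of the containment pattern. By (F1) and Lemmas~\ref{lem-slender} and~\ref{lem-count}, a pattern whose maximal branches have heights $L_1,\dots,L_j$ contributes at most $C\prod_iN\mu^{L_i}$ to $\E R_aR_{a'}$. Every factor $N\mu^{L_i}$ is at most $1$.

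One maximal branch has height at least $L(x-a)$. By (F2) it cannot contain both members of the second pair, since these are disjoint. So another maximal branch has height at least $L(a')$. Hence $\E R_aR_{a'}\le C\e^{-x-(a'-a)}$, and we sum over $a\le a'$.
\end{proof}

\section{The diameter along the process}\label{sec:process}

\subsection{A maximal inequality}
Comparing geodesics at two fixed parameters by deleting edges is a familiar device in high-dimensional percolation (see, e.g., \cite{vdHN,HN}). Combined with a reverse stopping time, it controls a whole interval at no extra cost.

\begin{lemma}\label{lem-max}
Let $0\le\epsilon'<\epsilon''\le1$ and let $d\ge1$ be an integer. Then
\[
\P\Big(\max_{\epsilon'\le\epsilon\le\epsilon''}\diam(G_\epsilon)\ge d\Big)\le\Big(\frac{1+\epsilon''}{1+\epsilon'}\Big)^d\,\P(\diam(G_{\epsilon'})\ge d)\,.
\]
\end{lemma}
\begin{proof}
The process is a right-continuous step function, so it suffices to treat the maximum over a finite set of times. Let $A_\epsilon$ be the event that $\epsilon$ is the last time in this set with $\diam(G_\epsilon)\ge d$. It is determined by $G_\epsilon$ and the labels of the edges outside $G_\epsilon$. Given this information, the labels of the edges of $G_\epsilon$ are independent and uniform on $[0,(1+\epsilon)/n]$.

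On $A_\epsilon$, choose a geodesic of length $d$ in $G_\epsilon$ by a fixed rule. With conditional probability at least $\big(\frac{1+\epsilon'}{1+\epsilon''}\big)^d$ it lies in $G_{\epsilon'}$, where it is again a geodesic. Summing over the disjoint events $A_\epsilon$ proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{mainthm-2}}]
The upper bounds in \eqref{eq-up} and \eqref{eq-low} are contained in Theorems~\ref{thm-upper} and~\ref{thm-lower}. If $y$ is a large constant, Lemma~\ref{lem-pairs} and the Cauchy--Schwarz inequality give
\[\P(R>R')\ge\frac{(\E R-\E R')^2}{\E R^2}\ge c\,x\e^{-x}\,.\]
By \eqref{eq-witness}, shifting $x$ by a constant yields the lower bound in \eqref{eq-up}.

As for the moments, Lemma~\ref{lem-max} with $\epsilon'=0$ and Theorem~\ref{thm-NP} show that, for $x\ge C_2N$ with $C_2$ large,
\[\P(\diam(G_\epsilon)\ge D+x/\kappa)\le\exp\big(Cx-cx^{3/2}N^{-1/2}\big)\le\e^{-x}\,.\]
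Together with Theorem~\ref{thm-upper} and monotonicity in $x$, this bounds the same probability by $C\exp(-cx^{1/6})$ for all $x\ge1$. The negative part of $\Delta$ is controlled by \eqref{eq-low}, since $\Delta\ge-C\log N$ always holds.
\end{proof}

\subsection{Uniform bounds}
Given $\epsilon_0\le1$, define $\epsilon_{i+1}=\epsilon_i^\flat$ for as long as $N_i=\epsilon_i^3n\ge\omega$. A subscript $i$ marks quantities evaluated at $\epsilon_i$. The windows $W_i=[\epsilon_{i+1},\epsilon_i]$ cover $[(\omega/n)^{1/3},\epsilon_0]$, and
\begin{equation}\label{eq-grid}
\log N_i-\log N_{i+1}\asymp1/\log N_i\,.
\end{equation}

\begin{proof}[\textbf{Proof of \eqref{eq-envelope} and of the upper bound in \eqref{eq-sup}}]
Within $W_i$, the value of $\kappa$ varies by a factor $1+O(1/\log N_i)$ and that of $D$ by $O(1/\epsilon_i)$. Moreover, $(\lambda_i/\lambda_{i+1})^d=O(1)$ for $d=O(D_i)$. Lemma~\ref{lem-max} and Theorems~\ref{thm-upper} and~\ref{thm-lower} therefore give, for $1\le x\le\log N_i$,
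\begin{align}
\P\big(\sup\nolimits_{W_i}\Delta\ge x\big)&\le Cx\e^{-x}\,,\label{eq-win-up}\\
\P\big(\inf\nolimits_{W_i}\Delta\le-x\big)&\le C\exp(-c\,\e^{x/2})+CN_i^{-c}\,.\label{eq-win-low}
\end{align}
First take $\epsilon_0=1$. By \eqref{eq-grid}, there are $O(k)$ indices $i$ with $\lfloor\log N_i\rfloor=k$. Apply \eqref{eq-win-up} with $x=2\log\log N_{i+1}+3\log\log\log N_{i+1}$, and \eqref{eq-win-low} with $x=2\log\log\log N_{i+1}+C_3$ for a large constant $C_3$. Then \eqref{eq-envelope}, with constant $C_3$, fails with probability at most
\[
C\sum_{k\ge\lfloor\log\omega\rfloor}k\Big(\frac1{k^2\log^2k}+\frac1{k^3}+\e^{-ck}\Big)\longrightarrow0\,.
\]

From now on take $\epsilon_0=(N_0/n)^{1/3}$, and put
\[x_0=2\log\log N_0+\log\log\log N_0\,.\]
Let $y=y(n)\to\infty$ be arbitrary subject to $y\le\log\log\log N_0$. To prove \eqref{eq-sup}, it suffices to show that w.h.p.\ the supremum is $x_0+O(y)$. By \eqref{eq-envelope}, w.h.p.\ $\Delta\le x_0$ at all times with $\omega\le N\le\log^3N_0$. The remaining times are covered by $O(\log^2N_0)$ windows, to each of which \eqref{eq-win-up} applies with $x=x_0+y$. Their total contribution is $O(\e^{-y})$.
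\end{proof}

\subsection{Exceptional times}
It remains to find a time at which $\Delta\ge x_0-O(y)$. Let $I=\{i:N_i\ge\sqrt{N_0}\}$, so that $|I|\asymp\log^2N_0$ by \eqref{eq-grid}. For $i\in I$, let $R^{(i)}$, $R'^{(i)}$ and $\zeta_i$ be the quantities of Section~\ref{sec:pairs} at time $\epsilon_i$, with $x=x_0-y$.

\begin{lemma}\label{lem-twotimes}
The following hold uniformly over $i<j$ in $I$, where $G=G_{\epsilon_j}$ is the earlier graph and $\tilde G=G_{\epsilon_i}$ is the later one.
\begin{enumerate}[\upshape(i)]
\item Quadruples of disjoint branches contribute at most $(1+o(1))\zeta_i\zeta_j$ to $\E R^{(i)}R^{(j)}$.
\item Fix heights $L$ and $\tilde L$ that are tall at times $\epsilon_j$ and $\epsilon_i$, respectively. With probability at least $1-N_0^{-1/7}$ the following holds. If $G$ is $(\epsilon_j,2)$-typical, then no $L$-branch of $G$ anchored in $\GC(\epsilon_j)$ intersects a new $\tilde L$-branch of $\tilde G$.
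\end{enumerate}
\end{lemma}
\begin{proof}
For $p=(1+\epsilon)/n$ and any sizes $k,\tilde k$ we have
\begin{equation}\label{eq-cross}
\frac{(n-k)_{\tilde k}}{(n)_{\tilde k}}\,(1-p)^{-k\tilde k}\le\exp\big(k\tilde k(p+p^2-1/n)\big)\le\exp(2\epsilon k\tilde k/n)\,.
\end{equation}
Below, $k\le2\epsilon_j^{-2}\log^2N_0$, $\ \tilde k\le2\epsilon_i^{-2}\log^2N_0$ and $\epsilon\le\epsilon_i$. The right-hand side is then $\exp(O(N_j^{-1}\log^4N_0))=1+o(1)$.

(i) Fix the four trees. Let $S$ be the union of the two that are to be branches of $G$, let $\tilde S$ be the union of the other two, and let $k,\tilde k$ be their sizes. The anchor of a branch $T\subset S$ cannot lie in a branch $\tilde T\subset\tilde S$. Otherwise the edge leaving $T$ would be the only edge of $\tilde G$ leaving $\tilde T$, and $\GC(\epsilon_j)$ would be contained in $T\cup\tilde T$. By (F1), the following conditions are thus necessary.
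\begin{enumerate}[\indent(a)]
\item The edges touching $\tilde S$ are as prescribed for two new branches of $\tilde G$.
\item The graph $\tilde G-\tilde S$ is $(\epsilon_i,3)$-typical, and the anchors of $\tilde S$ lie in its largest component.
\item The edges touching $S$ but not $\tilde S$ are as prescribed for two new branches of $G$.
\item The graph $G-S-\tilde S$ is $(\epsilon_j,3)$-typical, and the anchors of $S$ lie in its largest component.
\end{enumerate}
Condition (a) is independent of the other three, and its probability does not depend on the anchors. In every outcome, at most $(1+o(1))(\rho_in)^2$ pairs of anchors satisfy (b). After summing over these anchors, we treat (c) and (d) in the same way. The probability of (c) is $(1-p_j)^{-k\tilde k}$ times that of the full prescription for $S$. The requirement that $\tilde S$ avoid $S$ multiplies the number of choices of trees by $(n-k)_{\tilde k}/(n)_{\tilde k}$. The claim now follows from \eqref{eq-cross} and Lemma~\ref{lem-count}.

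(ii) Suppose that $G$ is $(\epsilon_j,2)$-typical and that such branches $T$ and $\tilde T$ intersect. Let $z$ be the waist of $\tilde T$. Some edge of the stem of $\tilde T$ is missing from $G_{\epsilon_{i+1}}\supset G$. So no descendant of $z$ lies in $\GC(\epsilon_j)$, and in particular none lies in $T$.

Assume first that $T\subset\tilde T$. Each vertex of $T$ is joined in $G$ to the outside of $\tilde T$, by a path that leaves $T$ through its root $u$. So all vertices of $T$ are descendants of $u$ in $\tilde T$, and one of them has depth at least $L$ in $\tilde T$. But
\[L\ge(\log N_j)/\kappa_j\ge(\log N_i)/\kappa_i\ge\tfrac34\tilde L\,,\]
so this vertex is a descendant of $z$, a contradiction.

Thus $T$ has vertices both inside and outside $\tilde T$. Being connected, it contains the root of $\tilde T$. Let $v'$ be the first vertex outside $T$ on the path from that root to $z$, and let $v\in T$ be its parent. Again by connectivity, $T$ contains no descendant of $v'$. Hence the component of $v'$ in $\tilde G-T$ is a tree with at most $\epsilon_i^{-2}\log^2N_i$ vertices, whose height from $v'$ is at least $\tilde L/2$. As this component is small, $v'$ is not the anchor of $T$, and so $vv'\in\tilde G\setminus G$.

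We bound the expected number of such configurations. Fix $T$, of size $k$. A given tree $T'$ of size $\tilde k$ is a component of $\tilde G-T$ with probability at most $p_i^{-1}(1-p_i)^{-k\tilde k}P(T')$, with $P$ evaluated at time $\epsilon_i$. By \eqref{eq-cross} and Lemmas~\ref{lem-count} and~\ref{lem-iter}(i), the expected number of candidates for $v'$ is at most
\[Cn\epsilon_i\mu_i^{\tilde L/2}\le Cn\epsilon_iN_i^{-1/2}\,.\]
By (F1), the anchor of $T$ must be one of at most $2\rho_jn$ vertices determined by $G-T$. Both sets of candidates are independent of the edges touching $T$. There are $k$ choices for $v$, and given that $vv'\notin G$, we have $vv'\in\tilde G$ with probability at most $2\epsilon_i/n$. Finally, at time $\epsilon_j$ we have $\sum_TP(T)\cdot2\rho_jn\le CN_j\mu_j^L\le C$. The expected number of configurations is therefore at most
\[
C\,\frac{\log^2N_0}{\epsilon_j^2}\cdot\frac{\epsilon_i}{n}\cdot\frac{n\epsilon_i}{N_i^{1/2}}
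=C\,\frac{N_i^{1/6}}{N_j^{2/3}}\log^2N_0\le CN_0^{-1/6}\log^2N_0\le N_0^{-1/7}\,.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of the lower bound in \eqref{eq-sup}}]
Set
\[
Q=\sum_{i\in I}R^{(i)}\,,\qquad Q'=\sum_{i\in I}R'^{(i)}\,,\qquad
\sigma=\sum_{i\in I}\zeta_i\asymp x\e^{-x}\log^2N_0\asymp\e^y\,.
\]
Let $\cB$ be the event that the conclusion of Lemma~\ref{lem-twotimes}(ii) fails for some $i<j$ in $I$ and some heights occurring in the definitions of $R^{(i)}$ and $R^{(j)}$. There are $O(x^2|I|^2)$ choices, so $\P(\cB)\le N_0^{-1/8}$.

By Lemma~\ref{lem-pairs} we have $\E Q^2\le|I|\sum_i\E(R^{(i)})^2\le C|I|\sigma$. The Cauchy--Schwarz inequality then gives $\E[Q;\cB]=o(1)$, and so
\[\E[Q;\cB^c]=(1+o(1))\sigma\,.\]
On $\cB^c$, branches counted at different times are disjoint. Lemmas~\ref{lem-pairs} and~\ref{lem-twotimes}(i) therefore give
\[\E[Q^2;\cB^c]\le C\sigma+(1+o(1))\sigma^2\,.\]
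Since $\sigma\to\infty$, Chebyshev's inequality shows that $Q>\sigma/2$ w.h.p. On the other hand $\E Q'\le C\e^{-y}\sigma$, so $Q'\le\sigma/2$ w.h.p. Hence w.h.p.\ $R^{(i)}>R'^{(i)}$ for some $i\in I$, and by \eqref{eq-witness} this index has $\Delta(\epsilon_i)\ge x_0-Cy$. As $\omega\le\sqrt{N_0}\le N_i\le N_0$, the proof of Theorem~\ref{mainthm-1} is complete.
\end{proof}

\end{document}
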